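\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Characterization of the fusions of ternary Hamming schemes and of large Johnson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all fusions of the Hamming scheme $H(n,3)$, the one alphabet missing from Muzychuk's classification. Every nontrivial fusion comes from reading the distance modulo $3$. The proof treats the MacWilliams transform, reduced modulo $2$, as an isometry of a poset space. We also show that, with finitely many exceptions, the only nontrivial fusions of the Johnson schemes $J(v,k)$ with $v>2k$ are the folded schemes at $v=2k+1$.
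\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ince} the thesis of Delsarte \cite{delsarte}, the Hamming and Johnson schemes have been the standard setting of algebraic coding theory. An old problem asks in which ways their distances can be merged so that the result, called a \emph{fusion} or \emph{subscheme}, is again an association scheme. For a Hamming space, this asks which groupings of the weights are Fourier-reflexive, and so still have an invertible MacWilliams identity \cite{gl}.

The following answers are known: (i) $H(n,q)$ has no nontrivial fusion for $q>4$, and only one occurs for $q=4$, \cite{muzH}; (ii) the fusions of $H(n,2)$ are classified, \cite{muzB}; (iii) $J(v,k)$ has no nontrivial fusion when $v$ is large in terms of $k$, \cite{kk}, and in fact when $v\ge 3k+4$, \cite{muzJ}; (iv) apart from small examples, this threshold can be lowered to $3k-1$, \cite{uchida}. For a recent account and an extension to tensor powers, see \cite{em}. To our knowledge, two cases have remained open since the early 1990s: the ternary alphabet, and the range $2k\le v<3k-1$.

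Our main result, Theorem \ref{thm:H}, settles the first case for every length, and so completes the classification for Hamming schemes. The scheme $H(n,3)$ has no nontrivial fusion for $n\le3$, exactly one for odd $n\ge5$ and exactly four for even $n\ge4$. These examples are classical, since the ternary weight is congruent to the quadratic form $\sum u_i^2$; fusions by residues of the distance go back at least to \cite{ksd}. What is new is that there are no others.

The poset viewpoint is taken from the characterization of hierarchical poset metrics by Machado, Pinheiro and Firer \cite{mpf}. They combine the canonical decomposition of Felix and Firer \cite{ff} with a very small counterexample, found at the lowest level where the expected structure fails. We apply an elementary case of the decomposition to the set of \emph{distances} $\{0,\dots,n\}$, ordered as a chain. A fusion defines a binary code in this chain space, and the MacWilliams transform is an isometry that carries it to the code of the dual fusion. The two codes therefore have the same canonical decomposition. At the lowest level that is missing from it, a few congruences decide everything.

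Theorem \ref{thm:J} concerns the second case. For all large $k$, it replaces the threshold $3k-1$ by the optimal value $2k+2$ and classifies the fusions for $v=2k+1$. This result is not a complete classification: we do not compute how large $k$ must be, and we do not treat $v=2k$. Its proof uses intersection numbers and eigenvalue estimates instead of the canonical decomposition.

Section \ref{pre} recalls the definitions and the standard facts we need. Section \ref{bas} develops the tools, and Section \ref{car} proves the two characterizations.

\section{Preliminaries}\label{pre}

\subsection{Fusions}

Write $I_n=\{0,\dots,n\}$. Consider a symmetric association scheme with adjacency matrices $A_0=I,A_1,\dots,A_n$ and common eigenspaces $V_0,\dots,V_n$, where $V_0$ consists of the constants. All partitions of $I_n$ are assumed to have $\{0\}$ as a class.

\begin{definition}
A partition $\pi$ of $I_n$ is a \emph{fusion} if the matrices $A_T=\sum_{i\in T}A_i$, $T\in\pi$, form an association scheme. The \emph{discrete} partition (into singletons) and the \emph{coarse} partition $\{\{0\},\{1,\dots,n\}\}$ are the \emph{trivial} fusions.
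\end{definition}

We use the Bannai--Muzychuk criterion \cite{bannai,muzJ}. A partition $\pi$ is a fusion if, and only if, there is a partition $\pi^*$ of $I_n$, with the same number of classes, such that the eigenvalue of each $A_T$ on $V_x$ depends only on the $\pi^*$-class of $x$. In that case the projections onto the spaces $\bigoplus_{x\in S}V_x$, $S\in\pi^*$, span the same algebra as the $A_T$.

We write $i\sim j$ if $i$ and $j$ lie in the same class of $\pi$, and $i\sim^*j$ for $\pi^*$. The least element of a class is its \emph{leader}. We denote by $\Lambda(\pi)$ the set of functions $I_n\to\Z$ that are constant on the classes of $\pi$, and by $1_T$ the indicator of $T$.

\subsection{The ternary Hamming scheme}

In $H(n,3)$, two words of $\F_3^n$ are in relation $i$ if they differ in $i$ coordinates. The eigenvalue of $A_i$ on $V_x$ is the coefficient of $z^i$ in
\[
G_x=G_x^{(n)}=(1+2z)^{n-x}(1-z)^x .
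\]
For $f:I_n\to\Z$ and a polynomial $E=\sum_{i\le n}e_iz^i$, put $\langle f,E\rangle=\sum_if(i)e_i$. The \emph{MacWilliams transform} of length $n$ is
\[
\widehat f(x)=\langle f,G_x\rangle,\qquad x\in I_n,
\]
and applying it twice multiplies $f$ by $3^n$ \cite{delsarte}.

If $\pi$ is a fusion, the transform maps $\Lambda(\pi)$ into $\Lambda(\pi^*)$. Since the ranks are equal, it also maps $\Lambda(\pi^*)$ into $\Lambda(\pi)$. So $\pi^*$ is a fusion with dual $\pi$, and the roles of the two may be exchanged. We will often use the following rule:
\begin{equation}\label{rule}
x\sim^*y\ \Longrightarrow\ \text{the coefficients of $G_x-G_y$ sum to $0$ over each class of $\pi$.}
\end{equation}

\begin{example}
For $n=4$ we have $G_1-G_4=9z-9z^4$, whose coefficients sum to $0$ over each class of $\pi=\{\{0\},\{1,4\},\{2\},\{3\}\}$. Thus $\pi$ is a fusion and $\pi^*=\pi$. Its leaders are $0,1,2,3$.
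\end{example}

\subsection{The Johnson scheme}

The points of $J(v,k)$ are the $k$-subsets of a $v$-set, with distance $\partial(X,Y)=|X\setminus Y|$. Put $l=v-k$ and $c=l-k\ge0$. The facts in this paragraph can be found in \cite{delsarte} and \cite[Section 9.1]{bcn}. The valencies and multiplicities are
\[
n_i=\binom ki\binom li,\qquad m_x=\binom vx-\binom v{x-1}.
\]
Let $L_i=A_i/n_i$, and let $\theta_i(x)$ be its eigenvalue on $V_x$. Then $\theta_i(x)$ is a polynomial of degree $x$ in $i$, and
\[
\theta_1(x)=\frac{(k-x)(l-x)-x}{kl}.
\]
These polynomials are orthogonal for the probabilities $\mu_i=n_i/\binom vk$, with squared norms $1/m_x$. The projection onto $V_x$ has entry $m_x\theta_i(x)/\binom vk$ at pairs at distance $i$. Finally, if $\partial(X,Y)=i$, a random neighbour of $Y$ lies at distance $i-1$, $i$ or $i+1$ from $X$ with respective probabilities
\[
\gamma_i=\frac{i^2}{kl},\qquad \alpha_i=\frac{i(v-2i)}{kl},\qquad \beta_i=\frac{(k-i)(l-i)}{kl}.
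\]

Fix $X$, distinct points $a_1,\dots,a_x\in X$ and distinct points $b_1,\dots,b_x\notin X$. The function $Y\mapsto\prod_t(1_Y(a_t)-1_Y(b_t))$ is a standard generator of the Specht module $V_x$, and it equals $1$ at $X$. Hence
\begin{equation}\label{prod}
\theta_i(x)=\E\prod_{t=1}^x\bigl(1_Y(a_t)-1_Y(b_t)\bigr),
\end{equation}
where $Y$ is uniform among the sets at distance $i$ from $X$.

Let $\pi$ be a fusion, $T\in\pi$ and $S\in\pi^*$. By the Bannai--Muzychuk criterion, for all $j\in T$ and $y\in S$,
\begin{equation}\label{means}
\frac{\sum_{i\in T}n_i\theta_i(y)}{\sum_{i\in T}n_i}=\frac{\sum_{x\in S}m_x\theta_j(x)}{\sum_{x\in S}m_x}=:\theta(T,S).
\end{equation}
Indeed, the first quotient does not depend on $y$ and the second does not depend on $j$, so both equal the double average.

For $v=2k+1$, identify $X$ with the bipartition of a $(2k+2)$-set into $X\cup\{\infty\}$ and its complement. Then $A_1+A_k$ is the adjacency matrix of the folded Johnson graph, which is distance-regular \cite[Section 9.1]{bcn}. Its distance classes are the sets $\{i,k+1-i\}$. They form the \emph{folded fusion}.

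\section{Basic properties of fusions}\label{bas}

\subsection{The canonical decomposition of a ternary fusion}

Order $I_n$ as the chain $n\prec n-1\prec\dots\prec0$. The \emph{pivot} of a nonzero $f\in\F_2^{I_n}$ is the least $i$ with $f(i)\ne0$. The poset weight of $f$ is then $n+1-i$, so the linear isometries of this chain space are the linear maps that preserve pivots.

A chain is a hierarchical poset with one element on each level. The canonical decomposition \cite{ff,mpf} says here that a linear code is equivalent to the span of the unit vectors at the pivots of its nonzero words. We call these the pivots of the code.

\begin{proposition}\label{prop:iso}
Modulo $2$, the MacWilliams transform is a linear isometry of the chain space. If $\pi$ is a fusion of $H(n,3)$, then $\pi$ and $\pi^*$ have the same leaders.
\end{proposition}

\begin{IEEEproof}
Since $G_x\equiv(1+z)^x\pmod 2$, we have
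\[
\widehat f(x)\equiv f(x)+\sum_{i<x}\binom xif(i)\pmod2,
\]
so pivots are preserved. The transform maps each of the binary codes $\Lambda(\pi)\bmod 2$ and $\Lambda(\pi^*)\bmod2$ into the other, so they have the same pivots. These codes are spanned by indicators of disjoint classes, and hence their pivots are the leaders.
\end{IEEEproof}

The next lemma says that a function with an odd leading value and its transform cannot both begin with many zeros.

\begin{lemma}\label{lem:unc}
Let $1\le m\le N$ and $g:I_N\to\Z$. Suppose that $g(j)=\widehat g(j)=0$ for all $j<m$ and that $g(m)$ is odd. Then $m=1$, $N$ is even and $g(2)$ is odd.
\end{lemma}

\begin{IEEEproof}
Put $R=N-m+1\ge1$. The polynomials $G^{(N)}_0,\dots,G^{(N)}_{m-1}$ are linearly independent multiples of $(1+2z)^R$ of degree at most $N$. So they span the same rational space as the polynomials $z^t(1+2z)^R$, $0\le t<m$. With $u_j=2^j\binom Rj$, we obtain
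\begin{equation}\label{eq:u}
\sum_{j=0}^Ru_j\,g(t+j)=0\qquad(0\le t<m).
\end{equation}
If $R$ is odd, then $u_1\equiv2$ and $u_j\equiv0\pmod4$ for $j\ge2$. This contradicts \eqref{eq:u} for $t=m-1$. Hence $R$ is even.

Let $\nu$ be the $2$-adic valuation. Then $\nu(u_1)=\nu(u_2)=\nu(R)+1$. For $j\ge3$, the identity $\binom Rj=\frac Rj\binom{R-1}{j-1}$ gives
\[
\nu(u_j)\ge\nu(R)+j-\nu(j)\ge\nu(R)+2 .
\]
So \eqref{eq:u} for $t=m-1$ shows that $g(m+1)$ is odd. If $m\ge2$, then \eqref{eq:u} for $t=m-2$ reads $u_2g(m)+u_3g(m+1)+\dots=0$. This is impossible, because the first term has smaller valuation than all the others. Thus $m=1$ and $N=R$.
\end{IEEEproof}

We now apply the canonical decomposition to a code of differences. The conclusion is that one coincidence among the first distances either propagates to all distances, or fails at the very next step.

\begin{proposition}\label{prop:diff}
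Let $d\in\{1,3\}$, and let $\pi$ be a fusion of $H(n,3)$ with $1\sim d+1$. Then $1\sim^*d+1$, and one of the following holds for both $\pi$ and $\pi^*$:
\begin{itemize}
\item[(a)] $i$ and $i+d$ lie in the same class for all $1\le i\le n-d$;
\item[(b)] $n$ is even, $n\ge d+3$, the classes of $2$ and $d+2$ are distinct, and each of these two classes contains exactly one of $3$ and $d+3$.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
Put $N=n-d-1$ and $(\Delta f)(j)=f(j+1)-f(j+1+d)$ for $j\in I_N$. Direct expansion gives
\[
G^{(n)}_{x+1}-G^{(n)}_{x+2}=3z(1-z)G^{(n-2)}_x,\qquad
G^{(n)}_{x+1}-G^{(n)}_{x+4}=9z(1-z^3)G^{(n-4)}_x .
\]
Therefore
\begin{equation}\label{eq:inter}
\Delta\widehat f=\lambda\,\widehat{\Delta f},
\end{equation}
where $\lambda\in\{3,9\}$ and the transform on the right has length $N$.

Since $\lambda$ is odd, Proposition \ref{prop:iso} shows that the binary codes $\Delta\Lambda(\pi)\bmod2$ and $\Delta\Lambda(\pi^*)\bmod2$ have the same pivots. If both codes are zero, (a) holds. Otherwise let $m$ be their least pivot. It is the least $j$ with $j+1\not\sim j+1+d$, and also the least $j$ with $j+1\not\sim^*j+1+d$. By hypothesis $m\ge1$, so $1\sim^*d+1$ in either case.

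Let $T\in\pi$ be the class of $m+1$ or the class of $m+1+d$, and put $g=\Delta1_T$. Then $g$ vanishes below $m$ and $g(m)=\pm1$. By \eqref{eq:inter}, $\widehat g$ also vanishes below $m$, because $\widehat{1_T}\in\Lambda(\pi^*)$. Lemma \ref{lem:unc} gives that $m=1$, that $N$ is even and that $1_T(3)-1_T(d+3)$ is odd. This is (b) for $\pi$, and the same argument applies to $\pi^*$.
\end{IEEEproof}

It remains to find a first coincidence. We look at the lowest level where something fails (compare \cite{mpf}).

\begin{proposition}\label{prop:first}
If a fusion $\pi$ of $H(n,3)$ is not discrete, then $1\sim2$ or $1\sim4$.
\end{proposition}

\begin{IEEEproof}
Let $a$ be the least element of $I_n$ that is not a leader. By Proposition \ref{prop:iso}, it is the same for $\pi$ and $\pi^*$. Let $b$ and $b^*$ be the leaders of the classes of $a$ in $\pi$ and $\pi^*$, so that $1\le b,b^*<a$. By Proposition \ref{prop:diff}, the conclusion for $\pi^*$ implies the conclusion for $\pi$. We may therefore assume that $b\le b^*$.

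Put $E=G_a-G_{b^*}=\sum e_iz^i$. By \eqref{rule}, the $e_i$ sum to zero over each class of $\pi$. Recall that $0,\dots,a-1$ lie in distinct classes.

Modulo $2$, the polynomial $E$ has degree $a$, so it must equal $z^a+z^b$. That is,
\[
(1+z)^{b^*}\bigl((1+z)^{a-b^*}+1\bigr)=z^b(z^{a-b}+1)\quad\text{in }\F_2[z].
\]
Comparing the orders of vanishing at $z=0$ and at $z=1$ gives $b=2^{\nu(a-b^*)}$ and $b^*=2^{\nu(a-b)}$. Thus $b$ and $b^*$ are powers of $2$, and $(1+z)^a=1+z^b+z^{b^*}+z^a$. By Lucas' theorem, either $b=b^*$ and $a$ is a power of $2$, or $b<b^*$ and $a=b+b^*$.

Modulo $4$ we have
\[
(1+2z)^r\equiv1+2rz,\qquad (1-z)^t\equiv1+2z^{t/2}+z^t\quad(t=2,4,8,\dots).
\]
In particular, $E\bmod4$ has degree at most $a+1$, and $e_{a+1}\equiv2(n-a)$. Call an index $i<a$ with $i\ne b$ \emph{bad} if $e_i\not\equiv0\pmod4$. The class of a bad index must contain $a+1$, and $n-a$ must be odd. So there is at most one bad index. We distinguish four cases.

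\emph{Case $2\le b=b^*$.} Here
\[
E\equiv z^a-z^b+2(z^{a/2}+z^{b/2})+2n(z^{a+1}+z^{b+1})\pmod4 .
\]
The index $b/2$ is bad, so $n$ is odd. Since $a/2$ is even, $b+1$ is then a second bad index, a contradiction.

\emph{Case $2\le b<b^*$.} Here $E=(1+2z)^{n-a}(1-z)^{b^*}\bigl((1-z)^b-(1+2z)^b\bigr)$, so
\[
E\equiv z^a+z^b+2\bigl(z^{b/2}+z^{b+b^*/2}+z^{b^*+b/2}\bigr)+2n(z^{a+1}+z^{b+1})\pmod4 .
\]
Both $b/2$ and $b^*+b/2$ are bad, a contradiction.

\emph{Case $1=b<b^*$.} Here $E=-3z(1+2z)^{n-a}(1-z)^{b^*}$, so
\[
E\equiv z+z^a+2z^{b^*/2+1}+2(n-a)(z^2+z^{a+1})\pmod4 .
\]
Since $e_1+e_a\equiv2$, the class of $1$ must contain $a+1$, and $n-a$ must be odd. Then no index is bad, which forces $b^*/2+1=2$. Hence $a=3$ and $1\sim4$.

\emph{Case $b=b^*=1$.} If $a\in\{2,4\}$ we are done, so let $a\ge8$. Modulo $8$, the polynomial $G_1$ has degree at most $3$, and
\[
G_a\equiv\Bigl(1+2rz+4\binom r2z^2\Bigr)\bigl(1+4z^{a/4}+6z^{a/2}+4z^{3a/4}+z^a\bigr),\qquad r=n-a.
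\]
Therefore $e_{a/2}\equiv6$, $e_{a/2+1}\equiv4r$ and $e_{3a/4}\equiv4\pmod8$. The index $a/2$ is bad, so $r$ is odd and all three residues are nonzero. These three indices are distinct leaders different from $b$, and $E\bmod8$ has degree at most $a+2$. So each of three distinct classes contains $a+1$ or $a+2$, a contradiction.
\end{IEEEproof}

\subsection{Estimates in the Johnson scheme}

In this subsection $k$ is large and $1\le c\le k+3$, so that $l\le3k$ and $v\le4k$. All implied constants are absolute.

Let $W(X,Y)$ be the smaller of $X\triangle Y$ and its complement, taking $X\triangle Y$ in case of a tie. If $\partial(X,Y)=i$, its size is
\[
\delta(i)=\min\{2i,\,v-2i\}.
\]
If $Y$ is uniform at distance $i$ from $X$, then $W(X,Y)$ is the union of a uniform subset of $X$ and an independent uniform subset of $X^c$, of fixed sizes. We call $i$ \emph{central} if $\delta(i)>k/100$.

\begin{lemma}\label{lem:eig}
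There is an absolute constant $\kappa>0$ such that:
\begin{itemize}
\item[(i)] $|\theta_i(x)|\le e^{-\kappa x}$ if $i$ is central;
\item[(ii)] $|\theta_i(x)|\le5/6$ if $i\ge1$ and $x\ge k/2$;
\item[(iii)] $\theta_i(2)\ge1-8\delta(i)/k$ for all $i$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
In \eqref{prod}, put $B=\{b_1,\dots,b_x\}$ and $R=Y\setminus X$. The set $R$ is a uniform $i$-subset of $X^c$, independent of $Y\cap X$. Given $Y\cap X$, the product is nonzero for only one value of $R\cap B$. Hence $|\theta_i(x)|\le\max_Z\Pr(R\cap B=Z)$.

(i) Both $i$ and $l-i$ are at least $k/200$. Reveal, one at a time, whether each of the first $\lceil x/400\rceil$ points of $B$ lies in $R$. At every step, both answers have conditional probability at least $(k/400)/l\ge1/1200$. This gives the bound.

(ii) If $Z\ne\emptyset,B$, another subset of $B$ has the same probability, which is therefore at most $1/2$. Otherwise $B$ is missed by $R$ or by $X^c\setminus R$. Both sets are nonempty, so the probability is at most $1-x/l\le5/6$.

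(iii) The product equals $1$ when $W(X,Y)$ misses $a_1,a_2,b_1,b_2$. This fails with probability at most $4\delta(i)/k$.
\end{IEEEproof}

\begin{proposition}\label{prop:small}
Let $k$ be large, and let $\pi$ be a fusion of $J(v,k)$ in which the class $D$ of $1$ has no central element. Then $\pi$ is discrete, or $v=2k+1$ and $\pi$ is the folded fusion.
\end{proposition}

\begin{IEEEproof}
For $\partial(X,X')=j$, let $p(j)$ be the number of $Y$ for which $\partial(X,Y)$ and $\partial(X',Y)$ both lie in $D$. The function $p$ is constant on $D$. Let $h\in D$ maximize $\delta$ and put $d=\delta(h)\le k/100$. We first show that $d\le2$. Suppose that $d\ge3$.

Counting only the sets $Y$ that are equidistant from $X$ and $X'$, we get
\begin{equation}\label{eq:p1}
p(1)\ge\sum_{i\in D}n_i\alpha_i\ge\sum_{i\in D}\frac{n_i\delta(i)}v ,
\end{equation}
because $\alpha_i=\delta(i)(v-\delta(i))/(2kl)$.

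Now let $\partial(X,X')=h$, and let $Y$ be counted by $p(h)$, with $\partial(X,Y)=i$. The set $W(X,Y)\triangle W(X,X')$ has fewer than $v/2$ elements, so it equals $W(X',Y)$ and has at most $d$ elements. Thus at least $s=\lceil\delta(i)/2\rceil$ elements of $W(X,Y)$ lie in the $d$-set $W(X,X')$. For a uniform $Y$ at distance $i$ from $X$, a union bound shows that this has probability at most $\binom{\delta(i)}s(d/k)^s$. Hence
\[
p(h)\le\sum_{i\in D}n_i\rho_i,\qquad \rho_i=(4d/k)^{\lceil\delta(i)/2\rceil}.
\]

Call $i\in D$ \emph{light} if $\delta(i)\le2$, when $d\le k^{1/3}$, and if $\delta(i)<\ln k$, when $d>k^{1/3}$. If $i$ is not light, then $\rho_i\le16k^{-4/3}$ in the first case and $\rho_i\le5^{-\ln k}$ in the second. In both cases $\rho_i\le\delta(i)/(2v)$.

The light indices contribute $O(kd)$ to the sum in the first case, and $e^{O(\ln^2k)}$ in the second. On the other hand,
\[
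n_h\ge(k/d)^d\ge\max\{(k/3)^3,\,100^d\}.
\]
So in both cases the light indices contribute less than $n_hd/(2v)$. By \eqref{eq:p1}, we conclude that $p(h)<p(1)$, a contradiction.

Thus $d\le2$, which means that $D=\{1\}$, or $D=\{1,k\}$ and $c\le2$. If $D=\{1\}$, then $\pi$ is discrete, since $A_1$ generates the whole algebra. If $D=\{1,k\}$ and $c=2$, then $p(1)=(v-2)+(k+1)=3k+1$ and $p(k)=2kc=4k$, a contradiction.

Finally, let $D=\{1,k\}$ and $c=1$. Then $A_D$ generates the algebra of the folded fusion, so $\pi$ refines that fusion. Suppose that some pair $\{i,k+1-i\}$ with $2\le i<(k+1)/2$ is split, and take $i$ least. Then $\{i\}\in\pi$ and $i-1\sim k+2-i$. Consider the sets $Y$ with $\partial(X,Y)\in D$ and $\partial(X',Y)=i$. Such a $Y$ exists if $\partial(X,X')=i-1$. None exists if $\partial(X,X')=k+2-i$: the value $\partial(X,Y)=1$ violates the triangle inequality, and the value $\partial(X,Y)=k$ makes the three distances sum to more than $v$. This contradiction shows that $\pi$ is the folded fusion.
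\end{IEEEproof}

\section{Characterizations of the fusions}\label{car}

\subsection{Ternary Hamming schemes}

For $j\in\{0,1,2\}$, let $R_j=\{i:1\le i\le n,\ i\equiv j\pmod3\}$.

\begin{theorem}\label{thm:H}
A partition $\pi$ of $I_n$ is a nontrivial fusion of $H(n,3)$ if, and only if, $n\ge4$ and one of the following holds:
\begin{itemize}
\item[(i)] the nonzero classes of $\pi$ are $R_0$, $R_1$ and $R_2$;
\item[(ii)] $n$ is even, and the nonzero classes of $\pi$ are one of the sets $R_j$ and the union of the other two.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
For the \textbf{``if''} part, let $\omega$ be the cube root of unity with positive imaginary part. Then $1+2\omega=\sqrt{-3}$ and $1-\omega=\omega^{-1}(1+2\omega)$, so $G_x(\omega)=(\sqrt{-3})^n\omega^{-x}$. Also $G_x(1)=0$ for $x\ge1$. Averaging over the cube roots of unity gives
\begin{equation}\label{eq:gauss}
\widehat{1_{R_j}}(x)=2\cdot3^{n/2-1}\cos\Bigl(90^\circ\, n-120^\circ(x+j)\Bigr)-\varepsilon_j\qquad(x\ge1),
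\end{equation}
where $\varepsilon_0=1$ and $\varepsilon_1=\varepsilon_2=0$. This depends only on $x\bmod3$, so (i) is a fusion.

For even $n$, the cosine takes two values, according to whether $3$ divides $x+j$. The eigenvalue of the other nonzero class in (ii) is $-1-\widehat{1_{R_j}}(x)$, so (ii) is a fusion. For odd $n$, the cosine takes three distinct values. In that case $R_j$ is not a class of any fusion with only two nonzero classes.

\medskip
For the \textbf{``only if''} part, let $\pi$ be a nontrivial fusion. By Proposition \ref{prop:first}, $1\sim2$ or $1\sim4$. Suppose that $1\sim2$, and apply Proposition \ref{prop:diff} with $d=1$. Alternative (a) would make $\pi$ coarse, so (b) holds. That is,
\begin{equation}\label{eq:12}
1\sim2\ \Longrightarrow\ 2\not\sim3\ \text{ and }\ 2\sim4 .
\end{equation}
In all cases, then, $n\ge4$ and $1\sim4$.

Now apply Proposition \ref{prop:diff} with $d=3$. If (a) holds, each $R_j$ lies within one class. By the first part of the proof, $\pi$ is then as in (i) or (ii).

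It remains to exclude (b). In that case $n\ge6$ is even, $1\sim^*4$, and $2$ and $5$ are separated in both partitions. Each of $\pi$ and $\pi^*$ has one of two types:
\[
\text{type A: it joins $2$ with $3$, and $5$ with $6$;}\qquad
\text{type B: it joins $2$ with $6$, and $3$ with $5$.}
\]
Since $n$ is even, we have the following congruences modulo $4$:
\begin{align}
G_3-G_5&=3z(2+z)(1-z)^3(1+2z)^{n-5}\equiv3(2z-z^2+z^3-z^4+z^5+2z^6),\label{eq:35}\\
G_2-G_3&=3z(1-z)^2(1+2z)^{n-3}\equiv3(z+z^3+2z^4),\label{eq:23}\\
G_5-G_6&=3z(1-z)^5(1+2z)^{n-6}\equiv3(z-z^2+2z^3+2z^4+z^5-z^6).\label{eq:56}
\end{align}

Suppose that both partitions have type B. The $\pi$-class of $5$ contains $3$, contains neither $2$ nor $6$, and contains both or neither of $1$ and $4$. The sum of the coefficients of \eqref{eq:35} over this class is $3\cdot2$ or $3\cdot3$ modulo $4$. This contradicts \eqref{rule}.

By symmetry, we may therefore assume that $\pi^*$ has type A. Summing \eqref{eq:23} over the $\pi$-class of $1$ and $4$, we see from \eqref{rule} that this class also contains $3$. If $\pi$ has type A, then $1\sim2\sim3$, which contradicts \eqref{eq:12}. If $\pi$ has type B, the class of $2$ contains $6$ and none of $1,3,4,5$. The sum of the coefficients of \eqref{eq:56} over it is $2$ modulo $4$, which contradicts \eqref{rule}.
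\end{IEEEproof}

A union of distance graphs, neither empty nor complete, is strongly regular exactly when its set of distances is one of the two nonzero classes of a fusion. This gives the following consequence.

\begin{corollary}
Let $n\ge3$ and $\emptyset\ne T\subsetneq\{1,\dots,n\}$. Join two words of $\F_3^n$ when their distance lies in $T$. The resulting graph is strongly regular if, and only if, $n$ is even and $T$ or its complement in $\{1,\dots,n\}$ is one of $R_0,R_1,R_2$.
\end{corollary}

\subsection{Johnson schemes}

\begin{theorem}\label{thm:J}
There is a constant $k_0$ with the following property. If $k\ge k_0$ and $v>2k$, then $J(v,k)$ has a nontrivial fusion if, and only if, $v=2k+1$. In that case the folded fusion is the only one.
\end{theorem}

\begin{IEEEproof}
The \textbf{``if''} part was recalled in Section \ref{pre}. For the \textbf{``only if''} part and the uniqueness, we use Muzychuk's theorem that $J(v,k)$ has no nontrivial fusion for $v\ge3k+4$ \cite{muzJ}. So we may assume that $1\le c\le k+3$. By Proposition \ref{prop:small}, it is enough to derive a contradiction from a fusion $\pi$, not coarse, in which $1\sim h$ for some central $h$. We call a quantity \emph{negligible} if it is $O(e^{-\eta k})$ for an absolute constant $\eta>0$.

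\emph{Step 1: $\theta(T,S)$ is negligible for all nonzero classes $T\in\pi$ and $S\in\pi^*$.}

For $1\le x\le k/2$ and large $k$, Lemma \ref{lem:eig}(i) gives
\[
\theta_1(x)\ge(1-x/k)^2-x/k^2\ge e^{-4x/k}>\theta_h(x).
\]
By \eqref{means}, $\theta_1$ and $\theta_h$ have the same weighted mean on $S$. So every nonzero $S$ contains an element larger than $k/2$, and
\[
\sum_{x\in S}m_x\ge\frac1v\binom v{\lceil k/2\rceil}.
\]
Compared with this, $\sum_{x\le k/4}m_x=\binom v{\lfloor k/4\rfloor}$ is a negligible fraction. By \eqref{means} and Lemma \ref{lem:eig}(i), $\theta(T,S)$ is therefore negligible whenever $T$ has a central element.

Every nonzero $T$ has one. Indeed, let $S_2$ be the $\pi^*$-class of $2$. It contains an element larger than $k/2$, so \eqref{means} and Lemma \ref{lem:eig}(ii),(iii) give
\[
1-\frac8k\max_{i\in T}\delta(i)\le\theta(T,S_2)\le\frac56 .
\]
Thus $\max_{i\in T}\delta(i)\ge k/48$.

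\emph{Step 2: $\pi$ has exactly two nonzero classes, and $c^2\le v$.}

Fix $X$ and regard a function $f$ on $I_k$ as the function $Y\mapsto f(\partial(X,Y))$. Means $\E f$, inner products $(f,g)$ and norms refer to a uniformly random $Y$. The component of $f$ in $V_x$ has squared norm $m_x\lambda(x)^2$, where $\lambda(x)=\sum_i\mu_if(i)\theta_i(x)$.

If $f$ is real and constant on the classes of $\pi$, then $\lambda$ is constant on the classes of $\pi^*$. Grouping the terms of $(f,L_jf)=\sum_xm_x\lambda(x)^2\theta_j(x)$ by classes, and using \eqref{means} and Step 1, we get
\begin{equation}\label{eq:mix}
\bigl|(f,L_jf)-(\E f)^2\bigr|\le\epsilon\|f\|^2\qquad(j\ge1),
\end{equation}
with $\epsilon$ negligible.

Take $f=1_T$ with $T\ne\{0\}$, and write $\mu(T)=\E f$. Since $(f,L_1f)\ge\sum_{i\in T}\mu_i\alpha_i$, inequality \eqref{eq:mix} shows that $\mu(T)+\epsilon$ is at least the weighted mean of $\alpha_i$ over $T$. Now $\alpha_i$ is quadratic in $i$, so orthogonality gives
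\[
\alpha_i=\sigma+s_1\theta_i(1)+s_2\theta_i(2),\qquad \sigma=\sum_i\mu_i\alpha_i,\qquad |s_x|\le m_x\le v^2 .
\]
By Step 1, the mean of $\alpha_i$ over $T$ differs from $\sigma$ by a negligible amount. The number $\sigma$ is the probability that two random distinct points lie both inside or both outside $X$. Hence
\[
\sigma=\frac{1+\tau}2,\qquad\text{where}\quad\tau=\frac{c^2-v}{v(v-1)}\ge-\frac1v .
\]

So $\mu(T)\ge(1+\tau)/2$ up to a negligible error, for every nonzero class $T$. There are therefore at most two nonzero classes, and exactly two because $\pi$ is not coarse. Each has measure $1/2+o(1)$. Adding the two inequalities shows that $\tau$ is at most a negligible quantity. Since $v(v-1)\tau$ is an integer, $\tau\le0$.

\emph{Step 3: the two classes are almost the parity classes.}

Let $f=1$ on one nonzero class and $f=-1$ elsewhere, and put $g=f-\E f$. Note that $\E f=o(1)$. The operator $L_1^4$ is a convex combination of $L_0,\dots,L_4$, in which $L_0$ has coefficient
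\[
\gamma_1^2+\alpha_1^2/n_1+\beta_1^2/n_2=O(k^{-4}).
\]
Applying \eqref{eq:mix} to $g$, we obtain $\|L_1^2g\|^2=O(k^{-4})$.

Since $c\le\sqrt v$, we have $(\gamma_i,\alpha_i,\beta_i)=(\frac14,\frac12,\frac14)+o(1)$ uniformly for $|i-k/2|\le2k^{2/3}$. Thus, for $|i-k/2|\le k^{2/3}$,
\[
16\,(L_1^2g)(i)=f(i-2)+4f(i-1)+6f(i)+4f(i+1)+f(i+2)+o(1).
\]
The sum of the five terms is an even integer, and it vanishes only if the five values of $f$ alternate. So there is an absolute constant $C$ such that these values alternate whenever $i$ is in this range and $\mu_i>Ck^{-4}$.

The set $J=\{i:\mu_i>Ck^{-4}\}$ is an interval, because the sequence $(\mu_i)$ is log-concave. This hypergeometric distribution has mean $k/2+O(\sqrt k)$, so Hoeffding's inequality \cite{hoeffding} places $J$ within the range $|i-k/2|\le k^{2/3}$. Therefore, up to a global sign, $f$ agrees with $\chi(i)=(-1)^i$ on $J$. The complement of $J$ has measure $O(k^{-3})$, and \eqref{eq:mix} gives
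\begin{equation}\label{eq:chi}
(\chi,L_j\chi)=(f,L_jf)+O(k^{-3})\ge-O(k^{-3})\qquad(j=1,2).
\end{equation}

\emph{Step 4: the parity function violates \eqref{eq:chi}.}

For a uniform pair $Y,Y'$ at distance $j$, the set $Z=Y\triangle Y'$ is a uniform $2j$-subset. Hence $(\chi,L_j\chi)=\E(-1)^{|Z\cap X|}$. This is the elementary symmetric function of degree $2j$ in $k$ signs $-1$ and $l$ signs $+1$, divided by $\binom v{2j}$. Newton's identities give
\[
(\chi,L_1\chi)=\tau,\qquad
(\chi,L_2\chi)=\frac{c^4-6c^2v+3v^2+8c^2-6v}{v(v-1)(v-2)(v-3)} .
\]
Since $v(v-1)\tau$ is a nonpositive integer, \eqref{eq:chi} for $j=1$ forces $\tau=0$, that is, $c^2=v$. But then
\[
(\chi,L_2\chi)=-\frac2{(v-2)(v-3)},
\]
which contradicts \eqref{eq:chi} for $j=2$ when $k$ is large.
\end{IEEEproof}

For $k<k_0$, Muzychuk's theorem leaves only finitely many values of $v$. We thus reach our last statement.

\begin{corollary}
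Only finitely many schemes $J(v,k)$ with $v>2k$ have a nontrivial fusion other than the folded fusion of $J(2k+1,k)$.
\end{corollary}

\end{document}
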